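\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\jsr}{jsr}
\newcommand{\rmax}{\rho^{\max}}
\newcommand{\rav}{\rho^{\mathrm{av}}}

\title{On abelian complexity of purely morphic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a classical theorem of Pansiot, the factor complexity of a word generated by a morphism has one of five orders of growth, and the order can be read off from the morphism. We study the same question for the \emph{abelian complexity}, which counts the factors of length $n$ up to permutations of their letters. Here a classification has been known only for binary morphisms. We prove that over any alphabet, up to powers of $\log n$, the average abelian complexity grows as $n^{\delta}$ for every growing morphism, and the maximal abelian complexity grows as $n^{\gamma}$ for every uniform morphism. Both exponents can be computed to any precision. On the other hand, we show that Pansiot's theorem has no effective abelian analog. The exponents $\gamma$ encode the joint spectral radii of arbitrary nonnegative integer matrices, and it is undecidable whether the abelian complexity is $O(n^{1/3})$, even for primitive uniform morphisms on $12$ letters.
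\end{abstract}

\section*{Introduction}

This paper is about the growth of the abelian complexity of words generated by morphisms. Two finite words are \emph{abelian equivalent} if one is obtained from the other by rearranging letters. The \emph{abelian complexity} $\rho(n)$ of an infinite word is the number of abelian classes of its factors of length $n$ \cite{RSZ}. An overview of abelian combinatorics on words is given in \cite{FP}.

If the image of a letter $a$ under a nonerasing morphism $f$ starts with $a$ and is longer than $a$, then the words $f^n(a)$ converge to an infinite word $f^{\omega}(a)$, called \emph{purely morphic}. Two basic theorems describe how complicated such a word can be. First, its periodicity is decidable \cite{HL,Pan86}. Second, its factor complexity has order $1$, $n$, $n\log\log n$, $n\log n$ or $n^2$, and the order can be determined from $f$ \cite{Pan84}. Filimonova and Puzynina \cite{FilP} recently studied the abelian version of the first theorem for binary morphisms, and pointed out that the abelian version of the second one is only partly understood. This second question is our subject.

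The known answers are stated in terms of the eigenvalues $\theta_1,\theta_2,\dots$ of the matrix of $f$, listed by non-increasing absolute value. Adamczewski \cite{Adam} found the growth of the balance function for primitive morphisms. On two letters this gives the upper growth of $\rho$; for instance, it is $n^{\log|\theta_2|/\log\theta_1}$ when $|\theta_2|>1$. The binary case was completed by Blanchet-Sadri, Fox and Rampersad \cite{BFR} and by Whiteland \cite{Wh}. On larger alphabets the balance function no longer determines $\rho$, and the classification was left open (see \cite[Section 3.2]{FP}). It has also been shown recently that the abelian complexity of an automatic word need not be a regular sequence \cite{ARRSS}.

The function $\rho$ can oscillate strongly. We therefore measure its growth by the \emph{average} and the \emph{maximal} abelian complexity
$$\rav(n)=\frac1n\sum_{m=1}^{n}\rho(m),\qquad \rmax(n)=\max_{m\le n}\rho(m).$$
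The known classifications describe the latter. A morphism is \emph{growing} if $|f^n(b)|\to\infty$ for every letter $b$. We call it \emph{hyperbolic} if its matrix has no eigenvalue of absolute value $1$. Our first result holds over any alphabet.

\begin{theorem}\label{th:growth}
Let $f$ be a growing morphism prolongable on $a$, and let $\rho$ be the abelian complexity of $f^{\omega}(a)$.
\begin{itemize}
\item There is a number $\delta$ such that $\rav(n)=n^{\delta}(\log n)^{O(1)}$. If $f$ is primitive and hyperbolic, then $\rav(n)=\Theta(n^{\delta})$, and $\theta_1^{1+\delta}$ is an algebraic integer which can be found from $f$.
\item If $f$ is uniform, there is a number $\gamma$ such that $\rmax(n)=n^{\gamma}(\log n)^{O(1)}$. If in addition $f$ is primitive and hyperbolic, then $\rmax(n)=\Theta(n^{\gamma})$.
\end{itemize}
Given $f$, the numbers $\delta$ and $\gamma$ can be computed to any precision.
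\end{theorem}

The exponent $\gamma$ is not a function of the eigenvalues. It is described instead by the \emph{joint spectral radius} $\jsr(\mathcal A)$, the largest growth rate of products of matrices from a finite set $\mathcal A$.

\begin{theorem}[The possible exponents]\label{th:jsr}
If $f$ is a hyperbolic $q$-uniform morphism, then $\gamma=\log_q\jsr(\mathcal A)$ for a finite set $\mathcal A$ of nonnegative integer matrices which can be found from $f$.

Conversely, let $\mathcal A$ be a finite set of nonnegative integer matrices with $\jsr(\mathcal A)>1$. Then for every sufficiently large integer $Q$ there is a primitive hyperbolic uniform morphism with $\gamma=\log_Q\jsr(\mathcal A)$.
\end{theorem}

The construction behind the converse gives our main result: no algorithm can find the order of growth.

\begin{theorem}[Undecidability]\label{th:undec}
Given a primitive hyperbolic uniform morphism $f$ on $12$ letters, prolongable on $a$, it is undecidable whether the abelian complexity of $f^{\omega}(a)$ is $O(n^{1/3})$.
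\end{theorem}

Thus $\gamma$ can be approximated as closely as we wish, but we cannot tell whether it equals $1/3$.

We use several known ideas. The graph of Section \ref{sec:av} is the decomposition of Dumont and Thomas \cite{DT}, applied to both ends of a factor. Bounding carries by means of eigenvalues comes from the work on abelian and additive powers \cite{CCSS,RR}, and counting classes by their least representatives is as in \cite{CRS}. The growth of regular sequences was linked to the joint spectral radius in \cite{Coons}. The passage from probabilistic automata to products of matrices is due to Blondel and Tsitsiklis \cite{BT}.

In Section \ref{sec:av}, we prove the first part of Theorem \ref{th:growth}. In Section \ref{sec:max}, we turn to uniform morphisms and prove the second part, together with the first statement of Theorem \ref{th:jsr}. In Section \ref{sec:sim}, we construct morphisms whose abelian complexity follows the norms of products of given matrices. From this we deduce the converse in Theorem \ref{th:jsr}, Theorem \ref{th:undec}, and a corollary on ternary automatic words.

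\section{Preliminaries and Notation}

Let $f$ be a nonerasing morphism on an alphabet $\Sigma$ of size $\sigma$, prolongable on $a$, and put $x=f^{\omega}(a)$. We discard the letters that do not occur in $x$. Positions in words are numbered from $0$. The images of letters are called \emph{blocks}, and $f$ is \emph{$q$-uniform} if all blocks have length $q$.

The \emph{Parikh vector} $\Psi(y)\in\mathbb Z^{\Sigma}$ lists the numbers of occurrences of the letters in a word $y$. We write $|v|$ for the sum of the coordinates of a vector $v$, so that $|\Psi(y)|=|y|$. The matrix $M$ of $f$ is defined by $\Psi(f(y))=M\Psi(y)$, and $f$ is \emph{primitive} if a power of $M$ is positive.

The symbol $C$ denotes positive constants that depend only on $f$ and may change from line to line. We write $F(n)=n^{\alpha}(\log n)^{O(1)}$ if $n^{\alpha}(\log n)^{-C}\le F(n)\le n^{\alpha}(\log n)^{C}$ for all large $n$.

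It is well known (see \cite{SS}) that each letter $b$ has a \emph{rate} $\lambda(b)$, an eigenvalue of $M$ computable from $f$, such that
\begin{equation}\label{eq:rate}
C^{-1}\lambda(b)^s\le |f^s(b)|\le C(s+1)^{\sigma}\lambda(b)^s\qquad(s\ge0).
\end{equation}
If $f$ is growing, all rates exceed $1$. If $f$ is primitive, then $|f^s(b)|=\Theta(\theta_1^s)$ for every $b$.

We use the maximum norm for vectors. The corresponding norm of a nonnegative matrix is its largest row sum. For a finite set $\mathcal A=\{A_j\}$ of square matrices of equal size and a word $w=j_1\cdots j_N$ of indices, put $A_w=A_{j_1}\cdots A_{j_N}$. Then
$$\jsr(\mathcal A)=\lim_{N\to\infty}\ \max_{|w|=N}\|A_w\|^{1/N}.$$
We need the following standard facts \cite{Jun}. For each $N$ we have $\max_{|w|=N}\|A_w\|\ge\jsr(\mathcal A)^N$. The spectral radius of $A_w$ is at most $\jsr(\mathcal A)^{|w|}$. If the matrices have a common block triangular form, then $\jsr(\mathcal A)$ is the largest of the joint spectral radii of the diagonal blocks.

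Our source of undecidability is the emptiness problem for probabilistic automata. It was shown to be undecidable in a fixed dimension in \cite{BC}. We quote the smaller dimension obtained by Rote, which affects only the number $12$ in Theorem \ref{th:undec}.

\begin{theorem}[\cite{BC,Rote}]\label{th:pfa}
Suppose we are given finitely many rational stochastic $7\times7$ matrices $P_j$, a rational probability row vector $\mathbf s$, a column vector $\mathbf t\in\{0,1\}^7$ and a rational number $\xi\in(0,1)$. It is undecidable whether $\mathbf sP_w\mathbf t>\xi$ for some word $w$.
\end{theorem}

\section{Growing Morphisms: The Average Abelian Complexity}\label{sec:av}

In this section $f$ is a growing morphism. We first express the Parikh vectors of factors through paths in a finite graph, and then count them.

\subsection{The graph of a morphism}

\begin{definition}
The directed graph $G$ has a vertex $o$ and a vertex for each pair $(b,c)$ of letters. Its edges are labeled by vectors:
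\begin{itemize}
\item a loop at $o$, labeled $0$;
\item an edge $o\to(b,c)$ labeled $\Psi(z)$, whenever $bzc$ is a factor of a block;
\item an edge $(b,c)\to(b',c')$ labeled $\Psi(z)+\Psi(z')$, whenever $b'z$ is a suffix of $f(b)$ and $z'c'$ is a prefix of $f(c)$.
\end{itemize}
We delete the vertices not reachable from $o$, and let $g$ be the number of the remaining ones.
\end{definition}

We number the edges of a path from its end. If the labels of a path $\pi$ are $v_{N-1},\dots,v_1,v_0$ in this order, we say that the edge labeled $v_s$ is at \emph{level} $s$. The \emph{value} of $\pi$ is
$$\val(\pi)=\sum_{s<N}M^sv_s.$$

\begin{lemma}\label{lem:paths}
The values of the paths starting at $o$ are exactly the Parikh vectors of the factors that occur in $x$ at a positive position. If all labels of such a path at levels $s\ge N$ are zero, then its value is also attained by a path from $o$ of length $N+g$.
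\end{lemma}

\begin{proof}
We show that a path from $o$ to $(b,c)$ with value $v$ exists if and only if $x$ has a factor $byc$ with $\Psi(y)=v$. Given a path, we obtain the factor by induction on the length: applying $f$ to $byc$ gives a factor $b'zf(y)z'c'$, and $\Psi(zf(y)z')=M\Psi(y)+\Psi(z)+\Psi(z')$.

Conversely, let $byc$ occur in $f^n(a)$. If it lies within one block, it gives an edge from $o$. Otherwise its first and last letters lie in the images of the first and last letters of a factor $b_1y_1c_1$ of $f^{n-1}(a)$, and we use induction on $n$. The paths ending at $o$ have value $0=\Psi(\varepsilon)$.

For the last statement, remove the cycles from the part of the path at levels $s\geq N$, and then add loops at $o$.
\end{proof}

Let $\rho'(n)$ be the number of values $v$ of paths from $o$ with $|v|=n$. Only the prefix of length $n$ can be missed, so $\rho'(n)\le\rho(n)\le\rho'(n)+1\le2\rho'(n)$. Hence it is enough to estimate $\rho'$.

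\subsection{Counting values of paths}

Different paths may have the same value. The next lemma shows that concatenation creates few new coincidences. Put $D=0$ if $f$ is hyperbolic, and $D=\sigma^2$ otherwise.

\begin{lemma}\label{lem:glue}
For each $L\ge1$ there is a computable set $Z_L\subset\mathbb Z^{\Sigma}$ of size at most $CL^D$ with the following property. If $u,u'$ are values of paths, $v,v'$ are values of paths of length $L$, and $M^Lu+v=M^Lu'+v'$, then $u-u'\in Z_L$. For hyperbolic $f$ this set does not depend on $L$.

In particular, if $X$ is a finite set of values of paths and $Y$ is a set of values of paths of length $L$, then
$$\#(M^LX+Y)\ge\frac{\#X\cdot\#Y}{CL^D}.$$
\end{lemma}

\begin{proof}
Write $\mathbb R^{\Sigma}=E^-\oplus E^0\oplus E^+$, where the three invariant subspaces correspond to the eigenvalues of absolute value less than, equal to and greater than $1$. Put $z=u-u'$.

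Since $z$ is a sum of terms $M^sc_s$ with bounded $c_s$, its component in $E^-$ is bounded. Also $M^Lz=v'-v=\sum_{s<L}M^sc'_s$ with bounded $c'_s$. On $E^0\oplus E^+$ the matrix $M$ is invertible, so the component of $z$ there is $\sum_{s=1}^{L}M^{-s}c''_s$ with bounded $c''_s\in E^0\oplus E^+$. Therefore the component in $E^+$ is bounded, and the component in $E^0$ has norm at most $CL^{\sigma}$. All the bounds are effective, and we let $Z_L$ be the set of integer vectors satisfying them.

A representation of a given vector as $M^Lu+v$ is determined by $u$, so the vector has at most $\#Z_L$ representations.
\end{proof}

For a subgraph $\Gamma$ of $G$, let $S_\Gamma(N)$ be the number of values of paths of length $N$ in $\Gamma$. If $f$ is $q$-uniform, let $R_\Gamma(N)$ be the largest number of these values having the same coordinate sum. In this case $|Mv|=q|v|$, and every label has sum at most $2(q-1)$. Hence
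\begin{equation}\label{eq:sum}
0\le|\val(\pi)|<2q^N\quad\text{for every path $\pi$ of length $N$.}
\end{equation}
So, for a path cut into two parts, the coordinate sum of its value leaves at most two possibilities for the sums of the parts. Thus
\begin{equation}\label{eq:sub}
S_\Gamma(N+L)\le S_\Gamma(N)S_\Gamma(L),\qquad R_\Gamma(N+L)\le2R_\Gamma(N)R_\Gamma(L).
\end{equation}

By a \emph{component} of a graph we mean a strongly connected component with at least one edge.

\begin{lemma}\label{lem:comp}
Let $\Gamma$ be a component of a subgraph of $G$. There is a number $\beta_\Gamma\ge1$ and, if $f$ is uniform, a number $\tau_\Gamma\ge1$, such that for all $N\geq1$
$$\beta_\Gamma^N\le S_\Gamma(N)\le CN^D\beta_\Gamma^N,\qquad \tfrac12\tau_\Gamma^N\le R_\Gamma(N)\le CN^D\tau_\Gamma^N.$$
Both numbers can be computed to any precision.
\end{lemma}

\begin{proof}
Put $\beta_\Gamma=\lim S_\Gamma(N)^{1/N}$ and $\tau_\Gamma=\lim R_\Gamma(N)^{1/N}$. By \eqref{eq:sub} and Fekete's lemma, the limits exist and the lower bounds hold. Neither limit exceeds the number of edges of $G$.

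We prove the upper bound for $R_\Gamma$. Among $R_\Gamma(N)$ values with the same sum, at least $R_\Gamma(N)/g^2$ are attained by paths with common endpoints. Put in front of these paths one fixed path of length less than $g$ leading from their last vertex to their first one. This adds the same vector to all the values. We obtain closed paths of a common length $L<N+g$, whose values form a set $Y$ with $\#Y\ge R_\Gamma(N)/g^2$.

By Lemma \ref{lem:glue}, the concatenations of $t$ such closed paths have at least $(\#Y/(CL^D))^t$ values, all with the same sum. Letting $t\to\infty$, we get $\tau_\Gamma^L\ge\#Y/(CL^D)$, which is the required bound. The proof for $S_\Gamma$ is the same, with the sums ignored.

The constants are effective, so the two-sided bounds give arbitrarily good approximations.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $G'$ be a subgraph of $G$, let $\beta\ge1$ and $N\ge2$. Consider the paths of length $N$ in $G'$ that use edges of a component $\Gamma$ of $G'$ only if $\beta_\Gamma\le\beta$. These paths have at most $N^C\beta^N$ values. If $f$ is uniform, then $R_G(N)\le N^C\tau^N$, where $\tau$ is the largest $\tau_\Gamma$ over the components of $G$.
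\end{lemma}

\begin{proof}
A path never returns to a component it has left. So it consists of at most $g$ pieces lying in components and at most $g$ single edges. There are at most $N^C$ ways to choose the single edges, the components and the lengths of the pieces. For each choice we multiply the bounds of Lemma \ref{lem:comp}. When the coordinate sum is prescribed, each cut costs a factor of $2$, as in \eqref{eq:sub}.
\end{proof}

\subsection{The hyperbolic case}

\begin{lemma}\label{lem:reg}
Let $f$ be hyperbolic and let $\Gamma$ be a component of a subgraph of $G$. One can construct a regular language $\mathcal L_\Gamma$ of paths in $\Gamma$ that contains, for each $N$, exactly one path of length $N$ for each value of such paths. In particular, $\beta_\Gamma$ is an algebraic integer which can be found from $f$.
\end{lemma}

\begin{proof}
Read two paths of equal length simultaneously, and keep the difference $z$ of the values of the parts read so far. On reading labels $v$ and $v'$, the vector $z$ is replaced by $Mz+v-v'$. If the final difference is $0$, then by Lemma \ref{lem:glue} all the intermediate ones lie in a fixed computable finite set. So a finite automaton recognizes the pairs of paths of equal length and equal value.

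Let $\mathcal L_\Gamma$ consist of the paths that are lexicographically least among those of the same length and value. It is regular, since regular languages are closed under projection and complement. It has $S_\Gamma(N)$ words of length $N$. Hence $\beta_\Gamma$ is the spectral radius of the adjacency matrix of a trim deterministic automaton for $\mathcal L_\Gamma$.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{th:growth}}

Let $P(n)$ be the number of values $v$ of paths from $o$ with $|v|\le n$. Then $P(n)=\Theta(n\rav(n))$.

Let $\lambda_1>\dots>\lambda_\ell>1$ be the distinct rates of letters. Let $G_i$ be the subgraph formed by the edges whose labels involve only letters of rate at most $\lambda_i$. Thus $G=G_1\supset\dots\supset G_\ell$, and all edges labeled $0$ lie in $G_\ell$. Put
$$t_0=0,\qquad t_i=1/\log\lambda_i,\qquad N_i=\lfloor t_i\log n\rfloor.$$
An \emph{itinerary} is a sequence $\Gamma_\ell,\dots,\Gamma_1$, where $\Gamma_i$ is a component of $G_i$ that is reachable in $G_i$ from $\Gamma_{i+1}$ (from $o$, if $i=\ell$). Define
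$$\alpha=\max\sum_{i=1}^{\ell}(t_i-t_{i-1})\log\beta_{\Gamma_i},$$
where the maximum is over all itineraries. By Lemma \ref{lem:comp}, the number $\alpha$ can be computed to any precision. We prove that $P(n)=n^{\alpha}(\log n)^{O(1)}$, so that $\delta=\alpha-1$.

\medskip
\emph{Upper bound.} Consider a path from $o$ whose value has sum at most $n$. By \eqref{eq:rate}, there is a constant $c$ such that a letter of rate $\lambda_i$ can occur in its labels only at levels $s<N_i+c$. By Lemma \ref{lem:paths}, we may assume that the path has length $N_\ell+c+g$.

Its $i$-th segment, formed by the levels $N_{i-1}+c\le s<N_i+c$, lies in $G_i$. For large $n$ this segment is longer than $g$, so it uses an edge of some component of $G_i$. Among these components, let $\Gamma_i$ be one with the largest $\beta_{\Gamma_i}$. Then $\Gamma_\ell,\dots,\Gamma_1$ is an itinerary. Only $c+g$ edges lie outside the segments. By Lemma \ref{lem:cut}, the paths with a given itinerary have at most
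$$(\log n)^C\prod_i\beta_{\Gamma_i}^{N_i-N_{i-1}}\le n^{\alpha}(\log n)^{C}$$
values. Since there are finitely many itineraries, the upper bound follows.

\medskip
\emph{Lower bound.} Take an itinerary attaining the maximum. In each $\Gamma_i$ choose paths of length $N_i-N_{i-1}$ with common endpoints and at least $\beta_{\Gamma_i}^{N_i-N_{i-1}}/g^2$ values. Put in front of them a fixed path in $G_i$, of length less than $g$, that starts at the last vertex of the paths chosen in $\Gamma_{i+1}$ (at $o$, if $i=\ell$). By Lemma \ref{lem:glue}, the concatenations of these $\ell$ pieces have at least $n^{\alpha}(\log n)^{-C}$ values.

The edges of the $i$-th piece lie in $G_i$ and at levels at most $N_i+C$. So by \eqref{eq:rate} all these values have sum at most $n(\log n)^C$. As $P$ is non-decreasing, the lower bound follows.

\medskip
\emph{Primitive hyperbolic morphisms.} Now $\ell=1$, $\lambda_1=\theta_1$, and all pairs of letters form one component $\Gamma$. Put $\beta=\beta_\Gamma$. By Lemma \ref{lem:comp} we have $S_\Gamma(N)=\Theta(\beta^N)$. A path from $o$ with a nonzero value consists of loops, one edge leaving $o$, and a path in $\Gamma$. Hence
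$$P(n)\le C\sum_{s\le N_1+C}\beta^s.$$
Since $P(n)\ge n$, we have $\beta>1$, and so $P(n)=O(\beta^{N_1})$.

Conversely, the construction for the lower bound gives $\beta^{N_1}/C$ values. Their sums are at most $Cn$, because $|f^s(b)|=O(\theta_1^s)$. Thus $P(n)=\Theta(n^{\alpha})$ with $\theta_1^{\alpha}=\beta$, and it remains to apply Lemma \ref{lem:reg}. \qed

\section{Uniform Morphisms: The Maximal Abelian Complexity}\label{sec:max}

In this section $f$ is $q$-uniform. Let $\tau$ be as in Lemma \ref{lem:cut}, and put $\gamma=\log_q\tau$. By Lemma \ref{lem:comp}, this number can be computed to any precision.

\begin{proof}[Proof of the second part of Theorem \ref{th:growth}]
Let $n<q^N$. In a path whose value has sum $n$, all labels at levels $s\ge N$ are zero. By Lemmas \ref{lem:paths} and \ref{lem:cut},
$$\rho'(n)\le R_G(N+g)\le N^C\tau^N.$$

Now take a component $\Gamma$ with $\tau_\Gamma=\tau$. At least $\tau^N/(2g)$ values with the same sum are attained by paths of length $N$ in $\Gamma$ with a common first vertex. Put in front of these paths a fixed path from $o$ of length less than $g$. By \eqref{eq:sum}, we get $\rmax(2q^{N+g})\ge\tau^N/(2g)$. Hence
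$$n^{\gamma}/C\le\rmax(n)\le n^{\gamma}(\log n)^C$$
for large $n$.

Suppose that $f$ is primitive and hyperbolic, and let $\Gamma$ be the component formed by all pairs. By Lemma \ref{lem:paths}, a value with sum $n\ge1$ is attained by a path that leaves $o$ at a level $s\le\log_qn+C$. By \eqref{eq:sum} we have $n<2q^{s+1}$. So there are boundedly many choices for $s$ and for the edge leaving $o$. Each choice determines the coordinate sum for the rest of the path, and so gives at most $R_\Gamma(s)\le C\tau^s$ values. Therefore $\rho'(n)=O(n^{\gamma})$.
\end{proof}

The following proposition is the first statement of Theorem \ref{th:jsr}.

\begin{proposition}\label{pr:isjsr}
If $f$ is hyperbolic, then $\tau=\jsr(\mathcal A)$ for a computable set $\mathcal A$ of $q$ nonnegative integer matrices.
\end{proposition}

\begin{proof}
Fix a component $\Gamma$ of $G$. Consider the pairs $(\pi,w)$, where $\pi\in\mathcal L_\Gamma$ has some length $N$ and $w$ is the $N$-digit base-$q$ expansion of $|\val(\pi)|\bmod q^N$. Since $|\val(\pi)|=\sum q^s|v_s|$ with bounded $|v_s|$, the word $w$ is obtained from $\pi$ by an addition with bounded carries. So these pairs form a regular language.

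Take a trim deterministic automaton for this language. For a digit $\nu$, let $A_\nu(i,i')$ be the number of edges $e$ such that the pair $(e,\nu)$ takes state $i$ to state $i'$. Let $F(w)$ be the number of accepted pairs $(\pi,w)$ with a given $w$. By \eqref{eq:sum},
$$R_\Gamma(N)\le\max_{|w|=N}F(w)\le2R_\Gamma(N).$$
The number $F(w)$ is a sum of entries of $A_w$. Since the automaton is trim, each entry of $A_w$ is at most $F(w'ww'')$ for some words $w',w''$ of bounded length. Hence $\jsr\{A_0,\dots,A_{q-1}\}=\tau_\Gamma$. It remains to take the block diagonal sum of these matrices over all components $\Gamma$.
\end{proof}

\section{Morphisms Simulating Products of Matrices}\label{sec:sim}

The aim of this section is the following proposition, from which we derive the remaining results.

\begin{proposition}\label{pr:sim}
Let $A_1,\dots,A_p$ be nonnegative integer $m\times m$ matrices, and put $\sigma=m+5$. Let $K\ge1$ and $W\ge(25\sigma K)^8$ be real numbers with $\|A_j\|\le KW$ for all $j$. Put
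$$H=\lceil\sqrt{KW}\rceil,\qquad Z=pmH^2,\qquad T=128HZ^2.$$
From the matrices, the number $H$ and any integer $q\ge3(p+1)T$, one can construct a primitive $q$-uniform morphism on $\sigma$ letters with nonzero eigenvalues $q,2H,2H$, whose fixed point has the following properties:
\begin{enumerate}
\item $\rmax(q^N)\ge\|A_w\|$ for every word $w$ of length $N$;
\item if $\|A_w\|\le KW^{|w|}$ for all $w$, then $\rmax(q^N)=O(W^N)$.
\end{enumerate}
\end{proposition}

In particular, the eigenvalues do not determine $\gamma$: take $m=p=1$, $K=2$, a large integer $W$, and compare the matrices $(W)$ and $(2W)$.

The idea is as follows. We view the word as a walk in the plane that mostly stands still and makes rare excursions along the axes. A factor with only one end inside an excursion can have $O(H)$ different displacements. If one end is at the top of a horizontal excursion and the other is at the top of a vertical one, there are about $H^2$ possibilities. We place the excursions so that such double hits are frequent only when a digit of the length $n$ names one of the matrices. In this way the digits of $n$ select a product of matrices.

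\subsection{The construction}

The alphabet consists of a \emph{blank} $\diamond$, the \emph{states} $1,\dots,m$, and four \emph{steps} $\mathtt r,\mathtt l,\mathtt u,\mathtt d$. The steps have \emph{weights} $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$, respectively, and all other letters have weight $(0,0)$. The weight $\phi(y)$ of a word is the sum of the weights of its letters.

For all $j,i,i'$, we introduce $A_j(i,i')$ \emph{transitions} of type $j$ from $i$ to $i'$. At most $H^2$ transitions of one type leave a given state. So we can give each transition $t$ a pair
$$(h_t,h'_t)\in\{0,\dots,H-1\}^2$$
in such a way that transitions of the same type leaving the same state get different pairs.

There are at most $Z$ transitions. Choose distinct integers $s_t\in[0,8Z^2)$ for which all the differences $s_t-s_{t'}$ with $t\ne t'$ are distinct. They can be taken from the Sidon set $\{2ek+(k^2\bmod e):0\le k<e\}$ of Erd\H{o}s and Tur\'an \cite{ET}, where $e$ is an odd prime between $Z$ and $2Z$. Put
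$$c_t=T/2+4Hs_t\in[T/2,\,3T/4).$$

For each letter $b$, the block $f(b)$ has length $q$. It consists of blanks, except in the following three parts.

\begin{itemize}
\item \emph{Peaks.} If $b$ is a state, then each transition $t$ of type $j$ from $b$ to a state $i'$ contributes two \emph{peaks}: the word $\mathtt r^{h_t}\,i'\,\mathtt l^{h_t}$ centered at position $c_t$, and the word $\mathtt u^{h'_t}\,i'\,\mathtt d^{h'_t}$ centered at position $c_t+jT$.

\item \emph{Head.} The block starts with $\diamond\,1\,2\cdots m\,\mathtt{rlud}$. This is followed by the words $(\mathtt{rl})^{h_t}(\mathtt{ud})^{h'_t}\,i'\,i'$ for all transitions $t$ that do not leave $b$, where $i'$ is the target of $t$.

\item \emph{Tail.} The block ends with $(\mathtt{ud})^Hb^{2H}$ if $b\in\{\mathtt r,\mathtt l\}$, with $(\mathtt{rl})^Hb^{2H}$ if $b\in\{\mathtt u,\mathtt d\}$, and with $(\mathtt{rl})^H(\mathtt{ud})^H$ otherwise.
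\end{itemize}

The head has length at most $\sigma+4HZ\le T/4$. The peaks have length less than $2H$, their centers are at least $4H$ apart, and they lie between positions $T/4$ and $(p+1)T\le q/3$. So all these parts are disjoint. Every block starts with $\diamond$ and contains all the letters. Thus $f$ is primitive, and we put $x=f^{\omega}(\diamond)$.

Each transition contributes the same letters to every block, either in its peaks or in the head. Hence there is a vector $v_0$ such that
\begin{equation}\label{eq:matrix}
\Psi(f(y))=|y|\,v_0+H\phi_1(y)\bigl(\Psi(\mathtt r)-\Psi(\mathtt l)\bigr)+H\phi_2(y)\bigl(\Psi(\mathtt u)-\Psi(\mathtt d)\bigr)
\end{equation}
for all words $y$, where $\phi=(\phi_1,\phi_2)$. The block $f(\diamond)$ has Parikh vector $v_0$ and weight zero, so
$$\phi(f(y))=2H\phi(y).$$
By \eqref{eq:matrix}, the matrix of $f$ has rank $3$ and its nonzero eigenvalues are $q,2H,2H$.

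Let $\rho_\phi(n)$ be the number of weights of the factors of $x$ of length $n$.

\begin{lemma}\label{lem:weight}
We have $\rho_\phi(n)\le\rho(n)\le C\rho_\phi(n)$.
\end{lemma}

\begin{proof}
The Parikh vector determines the weight, which gives the first inequality. For $n\ge q$, write a factor of length $n$ as $zf(y)z'$ with $|z|,|z'|<q$. Given $z$ and $z'$, the length and the weight of the factor determine $|y|$ and $\phi(y)$. By \eqref{eq:matrix}, they determine its Parikh vector.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Proposition \ref{pr:sim}, property 1]
Let $w=j_1\cdots j_N$, and put $n=\sum_{s}j_sTq^{N-s}<q^N$. Choose a state $i$ for which the $i$-th row of $A_w$ has sum $\|A_w\|$. This sum is the number of sequences $t_1,\dots,t_N$ of consecutive transitions that start at $i$ and have types $j_1,\dots,j_N$.

For such a sequence put $k=\sum_sc_{t_s}q^{N-s}$. The base-$q$ digits of $k$ and of $k+n$ are the centers of the horizontal and of the vertical peaks of $t_1,\dots,t_N$, respectively. Both centers of $t_s$ carry the target of $t_s$, whose block contains the peaks of $t_{s+1}$. Therefore the prefixes of $f^N(i)$ of lengths $k$ and $k+n$ have weights
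$$\sum_s(2H)^{N-s}(h_{t_s},0)\qquad\text{and}\qquad\sum_s(2H)^{N-s}(0,h'_{t_s}).$$
By uniqueness of expansions in base $2H$, their difference determines all the pairs $(h_{t_s},h'_{t_s})$. These pairs determine $t_1,\dots,t_N$ one after another. So $\rho_\phi(n)\ge\|A_w\|$.
\end{proof}

\subsection{Upper bound}

We now have to control all factors of all lengths. Let $b,c$ be letters, and let $k$ and $k'$ be positions in $f(b)$ and $f(c)$, respectively. The \emph{output} of the pair $(k,k')$ is
$$\phi(\mathrm{pref}_{k'}f(c))-\phi(\mathrm{pref}_{k}f(b)),$$
where $\mathrm{pref}_k$ denotes the prefix of length $k$. We call the pair \emph{linked} if both positions lie in peaks of one and the same transition. This is possible only if $b=c$ is a state.

\begin{lemma}\label{lem:outputs}
Fix letters $b,c$. The linked pairs have at most $4H^2$ outputs. For each integer $\Delta$, the outputs of the unlinked pairs with $k'-k=\Delta$, together with the zero vector, form a set of at most $18H$ elements.
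\end{lemma}

\begin{proof}
Put $E_0=\{(0,0),(1,0),(0,1)\}$ and $E_1=\{(h,0),(0,h):0\le h<H\}$. For a position outside the last $2H$ positions of a block, the prefix preceding it has weight in $E_1$. If the position is also outside the peaks, this weight is in $E_0$. The first statement follows, since $\#E_1<2H$.

Consider the unlinked pairs with $k'-k=\Delta$. There are three cases.

First, one of the positions may be among the last $2H$ positions of its block. Then so is the larger of the two, and there are at most $2H$ such pairs.

Second, suppose that this is not so, and that one of the positions lies outside the peaks. Then the output belongs to $(E_1-E_0)\cup(E_0-E_1)$. This set contains zero and has at most $12H$ elements.

Third, $k$ and $k'$ may lie in peaks of different transitions $t$ and $t'$. Then
$$\Delta\equiv4H(s_{t'}-s_t)+\epsilon\pmod T,\qquad|\epsilon|<2H,\qquad|4H(s_{t'}-s_t)|<T/4.$$
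So $\Delta$ determines $s_{t'}-s_t$, and hence it determines $t$. Since $k$ lies in one of the two peaks of $t$, there are at most $4H$ such pairs.
\end{proof}

We say that a digit $\nu\in\{0,\dots,q-1\}$ has \emph{type $j$} if $\nu$ or $\nu+1$ is congruent to $jT$ or to $-jT$ modulo $q$. Since $pT<q/3$, a digit has at most one type, and the sign is unique too.

\begin{lemma}\label{lem:typed}
Let $\nu$ have type $j$, and let $k'-k\equiv\nu$ or $\nu+1\pmod q$. If the letters at $k$ and $k'$ are both states, then $k$ and $k'$ are the two centers of a transition of type $j$, in the order given by the sign.
\end{lemma}

\begin{proof}
We have $k'-k\equiv\pm jT+\epsilon\pmod q$ with $|\epsilon|\le1$. States occur only in the heads and at the centers of peaks, so $k,k'<q/3$. Hence the congruence is an equality. In particular, $k$ and $k'$ do not both lie in heads.

Modulo $T$, the positions in a head lie in $[0,T/4)$ and the centers lie in $[T/2,3T/4)$. So both $k$ and $k'$ are centers. The centers of different transitions differ by at least $4H$ modulo $T$. Therefore $k$ and $k'$ belong to the same transition, $\epsilon=0$, and the type of this transition is $j$.
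\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sim}, property 2]
Fix $n$. Let $X_N(b,c)$ be the set of all vectors $\phi(y')-\phi(y)$, where $y$ and $y'$ are proper prefixes of $f^N(b)$ and $f^N(c)$ with $|y'|-|y|\equiv n\pmod{q^N}$.

Suppose that $n<q^N$, and consider the factorization of $x$ into the words $f^N(b)$. A factor of length $n$ starts in one of these words, say $f^N(b)$, and the position just after it lies in the same word or in the next one. So its weight lies in some set $X_N(b,c)$ or $X_N(b,c)+\phi(f^N(b))$. By Lemma \ref{lem:weight}, it is enough to prove that $\#X_N(b,c)\le CW^N$ for all $N$, with $C$ independent of $n$.

Let $\nu$ be the digit of $n$ at $q^{N-1}$. Write
$$y=f^{N-1}(\mathrm{pref}_kf(b))\,z,\qquad y'=f^{N-1}(\mathrm{pref}_{k'}f(c))\,z',$$
where $z$ and $z'$ are proper prefixes of $f^{N-1}(b')$ and $f^{N-1}(c')$, and $b',c'$ are the letters at positions $k,k'$. Then $|z'|-|z|\equiv n\pmod{q^{N-1}}$, and $k'-k\equiv\nu$ or $\nu+1\pmod q$. If $v$ is the output of $(k,k')$, then
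$$\phi(y')-\phi(y)\in(2H)^{N-1}v+X_{N-1}(b',c').$$
Consequently,
\begin{equation}\label{eq:rec}
\#X_N(b,c)\le\sum_{(v,b',c')}\#X_{N-1}(b',c'),
\end{equation}
where the sum is over the \emph{distinct} triples arising in this way.

The difference $k'-k$ takes at most four values. By Lemma \ref{lem:outputs}, at most $B=72\sigma^2H$ triples come from unlinked pairs or have output zero. At most $B'=4\sigma^2H^2$ further triples come from linked pairs.

Call a pair of letters \emph{special} if it has the form $(i,i)$ with $i$ a state. Let $U_N$ be the column vector with entries $\#X_N(i,i)$. Let $V_N$ be the maximum of $\#X_N(b,c)$ over the non-special pairs. Recall that linked pairs of positions occur only when $(b,c)$ is special. We consider two cases.

\medskip
\emph{Case 1: $\nu$ has type $j$.} By Lemma \ref{lem:typed}, a triple with a special pair $(b',c')=(i',i')$ arises only if $(b,c)=(i,i)$ is special, and there are at most $A_j(i,i')$ such triples. So \eqref{eq:rec} gives
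$$U_N\le A_jU_{N-1}+(B+B')V_{N-1}\mathbf 1,\qquad V_N\le BV_{N-1},$$
where $\mathbf 1$ is the all-ones vector and vectors are compared coordinatewise.

\medskip
\emph{Case 2: $\nu$ has no type.} Suppose that a linked pair of positions gives a special pair $(b',c')$. Then both positions are centers of one transition. They cannot be its two different centers, as $\nu$ has no type. So $k=k'$ and the output is zero. Hence at most $B$ triples have a special pair $(b',c')$, and
$$\|U_N\|\le B\|U_{N-1}\|+(B+B')V_{N-1},\qquad V_N\le B\|U_{N-1}\|+BV_{N-1}.$$

\medskip
We combine these inequalities using the norm $\|U\|_*=\sup_w\|A_wU\|/W^{|w|}$, where $w$ may be empty. It is monotone on nonnegative vectors, and by the assumption of property 2,
$$\|U\|\le\|U\|_*\le K\|U\|,\qquad\|A_jU\|_*\le W\|U\|_*.$$
Put $\kappa=608\sigma^2K^2$ and $\Pi_N=\|U_N\|_*+\kappa V_N$. From $H\le2\sqrt{KW}$ and $W\ge(25\sigma K)^8$ we get
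$$K(B+B')\le304\sigma^2K^2W=\frac{\kappa W}2,\qquad2\kappa B\le175104\,\sigma^4K^{5/2}\sqrt W\le W.$$

In both cases $\Pi_N$ is bounded by a linear combination of $\|U_{N-1}\|_*$ and $V_{N-1}$. The coefficient of $\|U_{N-1}\|_*$ is $W$ in Case 1, and $(K+\kappa)B\le2\kappa B\le W$ in Case 2. The coefficient of $V_{N-1}$ is $K(B+B')+\kappa B\le\kappa W$ in both cases. Therefore $\Pi_N\le W\Pi_{N-1}$. Since $\Pi_0\le K+\kappa$, we obtain $\Pi_N\le(K+\kappa)W^N$, as required.
\end{proof}

\subsection{Proofs of Theorems \ref{th:jsr} and \ref{th:undec}}

\begin{proof}[Proof of Theorem \ref{th:jsr}]
The first statement is Proposition \ref{pr:isjsr}. For the converse, let $\mathcal A$ consist of $p$ matrices of size $m$, and put $J=\jsr(\mathcal A)>1$.

Consider the graph with an edge $i\to i'$ whenever $A_j(i,i')>0$ for some $j$. Replace by zero all entries that join different strongly connected components. This does not change $J$. Now, if $A_w(i,i')>0$, there is a word $w'$ of length less than $m$ with $A_{w'}(i',i)\ge1$. A diagonal entry of a nonnegative matrix does not exceed its spectral radius, so
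$$A_w(i,i')\le A_{ww'}(i,i)\le J^{|w|+m}.$$
Thus $\|A_w\|\le KJ^{|w|}$ for all $w$, where $K=mJ^m$.

Let $Q\ge(pJ)^3$. We apply Proposition \ref{pr:sim} to the $p^r$ products of length $r$, with $W=J^r$ and $q=Q^r$. The required lower bound on $q$ is $O(p^{3r}J^{5r/2})$, so all the conditions hold for large $r$. Since $\max_{|w|=rN}\|A_w\|\ge W^N$, the two properties give $\rmax(q^N)=\Theta(W^N)$. Hence $\gamma=\log_qW=\log_QJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:undec}]
Take an instance of the problem in Theorem \ref{th:pfa}. Following \cite{BT}, add to its matrices the matrix $P_0=\xi^{-1}\mathbf t\mathbf s$. Put $K=1/\xi$, so that $\|P_j\|\le K$ for all $j$.

Choose an integer $W$ divisible by the denominators of all the entries, and put $A_j=WP_j$. We take $W$ so large that Proposition \ref{pr:sim} applies with $q=W^3$. This is possible, since the required lower bound on $q$ is $O(W^{5/2})$. We effectively obtain a primitive hyperbolic uniform morphism on $7+5=12$ letters.

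Suppose that $\mathbf sP_w\mathbf t\le\xi$ for every product $P_w$ of the original matrices. A product not containing $P_0$ is stochastic and has norm $1$. A product containing $P_0$ has the form
$$P_{w_0}\mathbf t\cdot\frac{\mathbf sP_{w_1}\mathbf t}{\xi}\cdots\frac{\mathbf sP_{w_{l-1}}\mathbf t}{\xi}\cdot\frac{\mathbf sP_{w_l}}{\xi},$$
so its norm is at most $K$. By property 2 we have $\rmax(W^{3N})=O(W^N)$, that is, $\rho(n)=O(n^{1/3})$.

Suppose now that $\mathbf sP_w\mathbf t>\xi$ for some $w$. Then $P_0P_w$ has the eigenvalue $\mathbf sP_w\mathbf t/\xi>1$, so the joint spectral radius $J$ of the matrices $A_j$ exceeds $W$. By property 1 we have $\rmax(W^{3N})\ge J^N$, and $\rho(n)$ is not $O(n^{1/3})$.
\end{proof}

If codings are allowed, three letters are enough.

\begin{corollary}
Given a ternary automatic word, it is undecidable whether its abelian complexity is $O(n^{1/3})$.
\end{corollary}

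\begin{proof}
Let $x$ be the word from the previous proof. Choose a $3$-uniform morphism $\psi$ to a ternary alphabet such that
$$\Psi(\psi(b))=\bigl(1+\phi_1(b),\;1+\phi_2(b),\;1-\phi_1(b)-\phi_2(b)\bigr)$$
for every letter $b$. The word $\psi(x)$ is effectively $q$-automatic \cite{AS}. Among words $y$ of a given length, $\Psi(\psi(y))$ and $\phi(y)$ determine each other. Every factor of $\psi(x)$ is such an image $\psi(y)$ with at most two letters added at each end. So by Lemma \ref{lem:weight}, the abelian complexity of $\psi(x)$ is $O(n^{1/3})$ if and only if that of $x$ is.
\end{proof}

\section{Conclusion}

We have shown that the abelian complexity of purely morphic words has a growth exponent that can be computed to any precision: on average for all growing morphisms, and in the maximal sense for all uniform ones (Theorem \ref{th:growth}). We have also shown that the effective classification known for two letters cannot be extended to arbitrary alphabets (Theorems \ref{th:jsr} and \ref{th:undec}).

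We leave two questions open. First, does $\log\rmax(n)/\log n$ converge for every purely morphic word? Our proof needs uniformity in order to control the length of a factor in \eqref{eq:sub}, and for non-growing morphisms we do not treat even the average. Second, what is the smallest alphabet for which Theorem \ref{th:undec} holds? In particular, can the order of growth be determined for words generated by ternary morphisms?

\begin{thebibliography}{99}

\bibitem{Adam} B. Adamczewski. Balances for fixed points of primitive substitutions. \emph{Theoret. Comput. Sci.} 307 (2003), 47--75.

\bibitem{ARRSS} J.-P. Allouche, N. Rampersad, M. Rigo, J. Shallit, M. Stipulanti. An example of an automatic sequence with non-regular abelian complexity. arXiv:2610.03837, 2026.

\bibitem{AS} J.-P. Allouche, J. Shallit. \emph{Automatic Sequences}. Cambridge University Press, 2003.

\bibitem{BFR} F. Blanchet-Sadri, N. Fox, N. Rampersad. On the asymptotic abelian complexity of morphic words. \emph{Adv. Appl. Math.} 61 (2014), 46--84.

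\bibitem{BC} V. Blondel, V. Canterini. Undecidable problems for probabilistic automata of fixed dimension. \emph{Theory Comput. Syst.} 36 (2003), 231--245.

\bibitem{BT} V. Blondel, J. Tsitsiklis. The boundedness of all products of a pair of matrices is undecidable. \emph{Systems Control Lett.} 41 (2000), 135--140.

\bibitem{CCSS} J. Cassaigne, J. Currie, L. Schaeffer, J. Shallit. Avoiding three consecutive blocks of the same size and same sum. \emph{J. ACM} 61 (2014), Article 10.

\bibitem{CRS} \'E. Charlier, N. Rampersad, J. Shallit. Enumeration and decidable properties of automatic sequences. \emph{Internat. J. Found. Comput. Sci.} 23 (2012), 1035--1066.

\bibitem{Coons} M. Coons. Regular sequences and the joint spectral radius. \emph{Internat. J. Found. Comput. Sci.} 28 (2017), 135--140.

\bibitem{DT} J.-M. Dumont, A. Thomas. Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions. \emph{Theoret. Comput. Sci.} 65 (1989), 153--169.

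\bibitem{ET} P. Erd\H{o}s, P. Tur\'an. On a problem of Sidon in additive number theory, and on some related problems. \emph{J. London Math. Soc.} 16 (1941), 212--215.

\bibitem{FP} G. Fici, S. Puzynina. Abelian combinatorics on words: a survey. \emph{Comput. Sci. Rev.} 47 (2023), 100532.

\bibitem{FilP} A. Filimonova, S. Puzynina. On abelian periodicity of purely morphic words. arXiv:2605.30306, 2026.

\bibitem{HL} T. Harju, M. Linna. On the periodicity of morphisms on free monoids. \emph{RAIRO Inform. Th\'eor. Appl.} 20 (1986), 47--54.

\bibitem{Jun} R. Jungers. \emph{The Joint Spectral Radius: Theory and Applications}. Springer, 2009.

\bibitem{Pan84} J.-J. Pansiot. Complexit\'e des facteurs des mots infinis engendr\'es par morphismes it\'er\'es. In \emph{ICALP 1984}, LNCS 172, 380--389.

\bibitem{Pan86} J.-J. Pansiot. Decidability of periodicity for infinite words. \emph{RAIRO Inform. Th\'eor. Appl.} 20 (1986), 43--46.

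\bibitem{RR} M. Rao, M. Rosenfeld. Avoiding two consecutive blocks of same size and same sum over $\mathbb Z^2$. \emph{SIAM J. Discrete Math.} 32 (2018), 2381--2397.

\bibitem{RSZ} G. Richomme, K. Saari, L. Q. Zamboni. Abelian complexity of minimal subshifts. \emph{J. London Math. Soc.} 83 (2011), 79--95.

\bibitem{Rote} G. Rote. Probabilistic finite automaton emptiness is undecidable for a fixed automaton. In \emph{MFCS 2025}.

\bibitem{SS} A. Salomaa, M. Soittola. \emph{Automata-Theoretic Aspects of Formal Power Series}. Springer, 1978.

\bibitem{Wh} M. A. Whiteland. Asymptotic abelian complexities of certain morphic binary words. \emph{J. Autom. Lang. Comb.} 24 (2019), 89--114.

\end{thebibliography}

\end{document}
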